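\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Two-pulse solutions in the fifth-order KdV equation:\\
spectral stability at a single wave speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which two-pulse solutions of the fifth-order Korteweg--de Vries (KdV) equation are spectrally stable on the line, when the speed ranges over a compact interval and the pulses are far apart. Each family associated with a minimum of the effective interaction potential contains exactly one stable wave. At its speed, the linearized operator has a pair of embedded eigenvalues of negative Krein signature. At all other speeds these eigenvalues leave the imaginary axis, and we find the sharp growth rate. As the separation grows, the stable speeds converge to the unique critical point $c_*\in(0.64,0.87)$ of the ratio between the mass of a pulse and the wave number of its tails. No spectral or non-degeneracy assumptions are made. The stable waves are also linearly stable in the energy space, and perturbations of size $\delta$ remain of that size for times of order $1/\delta$.
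\end{abstract}

\section{Introduction}

Solitary waves with oscillatory tails attract or repel each other, depending on the distance between them. They can therefore lock into bound states that travel as a whole. The standard model of this phenomenon is the fifth-order KdV (Kawahara) equation
\begin{equation}\label{kdv}
u_t+u_{xxx}-u_{xxxxx}+2uu_x=0,\qquad x\in\R .
\end{equation}
A localized wave $u=\phi(z)$, $z=x-ct$, solves the ODE
\begin{equation}\label{ode}
A\phi=\phi^2,\qquad A=\partial_z^4-\partial_z^2+c .
\end{equation}
At the speed $c_0=\frac{36}{169}$ there is the explicit solution
\begin{equation}\label{exact}
\Phi(z)=\frac{105}{338}\,{\rm sech}^4\Big(\frac{z}{2\sqrt{13}}\Big).
\end{equation}
The one-pulse solution $\Phi$ is the continuation of (\ref{exact}) in $c$. For $c\le\frac14$ it is the only localized solution up to translation \cite{AT}. For $c>\frac14$ its tails oscillate with a wave number $k_0(c)$, and infinitely many multi-pulse solutions appear \cite{BCT,BS}.

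Gorshkov \& Ostrovsky \cite{GO} described two distant pulses as particles with an effective interaction potential, which for (\ref{kdv}) is
\begin{equation}\label{W}
W(L)=\int_\R\Phi^2(z)\Phi(z+L)\,dz .
\end{equation}
The extrema of $W$ give a sequence of families of two-pulse solutions $\phi_n$, parametrized by $c$. We number them so that odd $n$ corresponds to minima. The particle model predicts instability at the maxima and stable oscillations at the minima; see also Buryak \& Champneys \cite{BC}. The spectral problem behind this prediction is
\begin{equation}\label{spec}
\partial_z\cH v=\lambda v,\qquad \cH=A-2\phi(z).
\end{equation}
A wave is {\em spectrally stable} if the spectrum of $\partial_z\cH$ in $L^2(\R)$ lies on $i\R$. An eigenvalue $\lambda\in i\R\setminus\{0\}$ has {\em negative Krein signature} if $\int\bar v\,\cH v\,dz<0$.

Sandstede \cite{S} computed the small eigenvalues of multi-pulse solutions when these are separated from the essential spectrum. In (\ref{spec}), however, the essential spectrum is the whole imaginary axis. At a minimum of $W$, the small eigenvalues $\pm i\omega$ are embedded in it to leading order and have negative Krein signature. In Schr\"odinger-type problems such eigenvalues generically become unstable, by the Fermi golden rule \cite{G,CPV}. Chugunova \& Pelinovsky \cite{CP} argued that in (\ref{spec}) they stay on the imaginary axis, and concluded that all well-separated two-pulse solutions at the minima of $W$ are spectrally stable. Parker \& Sandstede \cite{PS} later described stability on the line as an open question. On periodic domains they proved that the small eigenvalues produce bubbles of instability when they meet eigenvalues of the background state. Periodic two-pulse waves of third-order equations were recently shown to be unstable by Courant \cite{Cou}.

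We prove that spectrally stable two-pulse solutions of (\ref{kdv}) do exist on the line, and that there is exactly one in each family at a distant minimum of $W$. Let $M(c)=\int\Phi\,dz$. The ratio $M/k_0$ has a unique critical point $c_*$ in $(\frac14,\infty)$, and $0.64<c_*<0.87$ (Theorem \ref{critical}). Fix any compact interval $\cI\subset(\frac14,\infty)$ with $c_*$ in its interior. Our main result, Theorem \ref{main}, says that for every large odd $n$ there is a speed $c_n=c_*+O(1/n)$ such that, for $c\in\cI$,
\[
\phi_n\ \mbox{ is spectrally stable if and only if }\ c=c_n .
\]
For $c\ne c_n$ the growth rate is bounded above and below by constant multiples of $n^2\omega^4(c-c_n)^2$. Thus the conclusion of \cite{CP} is correct at exactly one speed in each of these families, and the instability suggested by the Fermi golden rule fails at exactly that speed.

Instability follows from an asymptotic expansion of the radiation amplitude whenever the leading term is nonzero. Stability requires the amplitude to vanish exactly, which no finite expansion can show. We use reversibility to represent the exact amplitude by one real function of $c$, and then prove that this function has a simple zero. A similar use of reversibility is familiar for embedded solitons \cite{CMYK}. Exponential weights were introduced into KdV stability theory by Pego \& Weinstein \cite{PW}, and our count of unstable eigenvalues is an elementary form of the index theorems in \cite{CP2,KS}.

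The article is organized as follows. Section 2 establishes the properties of one-pulse solutions and locates $c_*$. Section 3 constructs the two-pulse solutions, with estimates that can be differentiated in $c$. Section 4 analyzes the small eigenvalues and proves the main theorem. Section 5 treats the time evolution near the stable waves.

\section{One-pulse solutions and the critical speed}

We write $(f,g)=\int_\R fg\,dz$ without complex conjugation, $\|f\|$ for the $L^2$ norm, $\|f\|_A^2=(Af,f)$ for real $f$, and $r=\sqrt c$. A prime on a function of $c$ alone denotes $d/dc$. Decimal bounds in this section are rounded values of the displayed elementary expressions.

For $c>\frac14$ the roots of $\kappa^4-\kappa^2+c=0$ are $\pm\kappa$ and $\pm\bar\kappa$, and the Green function $G$ of $A$ is explicit:
\begin{equation}\label{green}
\kappa=\kappa_0+ik_0,\quad \kappa_0=\tfrac12\sqrt{2r+1},\quad k_0=\tfrac12\sqrt{2r-1},\qquad
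G(z)=\re\frac{i\,e^{-\kappa|z|}}{4\kappa_0k_0\kappa}.
\end{equation}
Integrating the three exponentials in $G^2$ gives
\begin{equation}\label{G2}
\widehat{G^2}(k)=\int_\R G^2e^{-ikz}dz=\frac{k^2+4(1+3r)}{r\sqrt{1+2r}\,(k^2+1+2r)(k^4+4k^2+16r^2)} .
\end{equation}
By analyticity, (\ref{G2}) holds for all $c>0$.

For a nonzero even solution $\Phi\in H^4(\R)$ of (\ref{ode}), set
\[
M=\int\Phi\,dz,\quad P=\|\Phi\|^2,\quad Q=\|\Phi'\|^2,\quad K=\int\Phi^3dz,\quad \beta=\frac{Q}{cP},\quad \cH_0=A-2\Phi .
\]
Such a solution decays exponentially, since the origin is hyperbolic. Multiplying (\ref{ode}) by $1$, $\Phi$ and $z\Phi'$ and integrating, we obtain
\begin{equation}\label{poh}
cM=P,\qquad 11\|\Phi''\|^2+5Q=cP,\qquad K=\|\Phi\|_A^2=cP\,t(\beta),\quad t(\beta)=\frac{6(2+\beta)}{11}.
\end{equation}
In particular, $0<\beta<\frac15$ and $1<t(\beta)<\frac65$. We also use the sharp inequality of Sz.-Nagy \cite{N}, in which ${\rm sech}^2$ gives equality:
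\begin{equation}\label{nagy}
\Big(\int|f|^3dz\Big)^4\le\frac{36}{125}\,\|f\|^{10}\|f'\|^2,\qquad f\in H^1(\R).
\end{equation}

Spectral properties of $\cH_0$ follow from total positivity at the explicit solution and for positive pulses \cite{Al,KM,AL}, and are stated for all $c$ in \cite[Theorem 2.1]{CP}. We need a quantitative spectral gap for pulses with oscillatory tails. We obtain it from the classical device of bounding the Hilbert--Schmidt norm of a Birman--Schwinger operator. The operator $Tf=A^{-1}(\Phi f)$ is compact and self-adjoint in $(H^2,\|\cdot\|_A)$, and
\[
\cH_0=A(1-2T),\qquad T\Phi=\Phi,\qquad T\Phi'=\tfrac12\Phi'.
\]
Define the comparison functions
\begin{equation}\label{comp}
h=\frac12+\frac14\sqrt{4+25c},\qquad \beta_0=\frac1{5h},\qquad
K_0(c)=\Big(\frac{125\,c^5\,t(\beta_0)^6}{36\,\beta_0}\Big)^{1/2}.
\end{equation}
Equivalently, $c\beta_0^2=\frac{16}{625}(1-5\beta_0)$. Differentiation gives $cK_0'/K_0=3/t(\beta_0)$.

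\begin{lemma}\label{gap}
Let $c\ge c_0$ and let $\Phi$ be a nonzero even solution with $K\le K_0(c)$. Then
\begin{equation}\label{apriori}
\beta\ge\beta_0\ge\frac{3}{10(1+2r)},\qquad P\le P_0:=6c^{3/2}\,\frac{(10h+1)^2}{121\,h^{3/2}} .
\end{equation}
The eigenvalues $1$ and $\frac12$ of $T$ are simple. All other eigenvalues satisfy $|\tau|<\frac25$, and $|\tau|<\frac38$ if $c\le1$.
\end{lemma}

\begin{proof}
By (\ref{poh}) and (\ref{nagy}), $K^2\ge\frac{125}{36}c^5t(\beta)^6/\beta$. The right side decreases on $0<\beta<\frac25$. Hence $\beta\ge\beta_0$ and $P\le K_0/(c\,t(\beta_0))=P_0$. The inequality $h\le\frac23(1+2r)$ holds at $r=\frac6{13}$, and it persists because $dh/dr<\frac54$. This proves (\ref{apriori}).

Let $\langle\cdot\rangle$ denote the average with respect to the probability measure $|\hat\Phi(k)|^2dk/(2\pi P)$. The eigenvalues of $T$, repeated by multiplicity, satisfy
\begin{equation}\label{trace}
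\sum_j\tau_j^2=\iint\Phi(x)G(x-z)^2\Phi(z)\,dx\,dz=P\|G\|^2\,\big\langle\widehat{G^2}(k)/\widehat{G^2}(0)\big\rangle .
\end{equation}
We estimate $P\|G\|^2$ and the average separately.

Put $h=(1-\sigma^2)^{-1}$, so that $r=\frac45\sigma/(1-\sigma^2)$. Then $0.45<\sigma<1$ for $c\ge c_0$, and $\sigma<0.7$ for $c\le1$. By (\ref{G2}),
\[
P_0\|G\|^2=\tfrac32\sqrt{\Theta(\sigma)},\qquad
\Theta(\sigma)=\Big(1-\frac{\sigma^2}{11}\Big)^4\frac{(1+2.4\sigma-\sigma^2)^2}{(1+1.6\sigma-\sigma^2)^3}.
\]
On $(0,1]$, the derivative $\Theta'$ has the sign of $-28.24+56\sigma-34.88\sigma^2+24\sigma^3-6\sigma^4$. This polynomial is increasing there, since its derivative is at least $56-69.76\sigma+48\sigma^2>0$. So $\Theta$ attains its maximum over any subinterval at an endpoint. We have $\Theta(0.45)<0.937$, $\Theta(0.7)<0.937$ and $\Theta(1)<0.961$. Therefore
\begin{equation}\label{PG}
P\|G\|^2<1.471\quad(c\ge c_0),\qquad P\|G\|^2<1.452\quad(c_0\le c\le1).
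\end{equation}

Next let $p_1=\frac1{1+2r}$, $p_2=\frac1{4r^2}$, $p_3=\frac1{4(1+3r)}$ and $\chi=p_1+p_2-p_3$. Since
$\chi p_3-p_1p_2=(p_1-p_3)(p_3-p_2)\le p_1p_3\le\frac14p_2$, formula (\ref{G2}) gives
\[
\frac{\widehat{G^2}(k)}{\widehat{G^2}(0)}=\frac{1+p_3k^2}{(1+p_1k^2)(1+p_2k^2+\frac14p_2k^4)}\le\frac1{1+\chi k^2}.
\]
Moreover,
\[
c\chi-\frac{1+2r}6=\frac{1+2r}{24}+\frac1{4(1+2r)}-\frac{13}{72}-\frac1{36(1+3r)}\ge\frac1{\sqrt{24}}-\frac{14}{72}>0 .
\]
By (\ref{poh}), $\langle k^2\rangle=c\beta$ and $\langle k^4\rangle=c(1-5\beta)/11$. The Cauchy--Schwarz inequality and (\ref{apriori}) yield
\[
\Big\langle\frac{\chi k^2}{1+\chi k^2}\Big\rangle^{-1}\le\frac1{\chi\langle k^2\rangle}+\frac{\langle k^4\rangle}{\langle k^2\rangle^2}
\le\frac1{c\chi\beta_0}+\frac{1-5\beta_0}{11c\beta_0^2}\le20+\frac{625}{176}.
\]
Thus the average in (\ref{trace}) is less than $0.9576$. Together with (\ref{PG}), this gives $\sum\tau_j^2<\frac54+\frac4{25}$ in general, and $\sum\tau_j^2<\frac54+\frac9{64}$ for $c\le1$. The two known eigenvalues contribute $\frac54$, and the lemma follows.
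\end{proof}

\begin{theorem}[One-pulse solutions]\label{one}
The solution (\ref{exact}) extends to a family of even solutions $\Phi\in H^4(\R)$, analytic in $c\ge c_0$, with $K<K_0$. The operator $\cH_0$ has exactly one negative eigenvalue, and its kernel is spanned by $\Phi'$. Uniformly on compact subsets of $c>\frac14$,
\begin{equation}\label{decay}
|\partial_c^j\partial_z^k\Phi(z)|\le C_{jk}(1+|z|)^je^{-\kappa_0|z|},\qquad j,k\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
At $c=c_0$ we have
\[
K=\Big(\frac{105}{338}\Big)^3\,2\sqrt{13}\,\frac{512}{693}<0.1598,\qquad K_0(c_0)>0.1599 .
\]
As long as $K\le K_0$, Lemma \ref{gap} gives the stated spectrum of $\cH_0$. Then $\cH_0$ is invertible on even functions, so the branch continues analytically and $\dot\Phi:=\partial_c\Phi=-\cH_0^{-1}\Phi$. Pairing with $\cH_0\Phi=-\Phi^2$ gives $K'=3P$. Hence
\[
cK'/K=3/t(\beta)\le3/t(\beta_0)=cK_0'/K_0,
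\]
and $K/K_0$ does not increase. The lemma also gives $\|\dot\Phi\|_A\le5\|A^{-1}\Phi\|_A$. At any finite endpoint the branch therefore has a limit in $H^2$, and by (\ref{ode}) in $H^4$. The limit is nonzero because $K$ increases, and it satisfies $K<K_0$. So the branch continues for all $c\ge c_0$.

For $j=0$, (\ref{decay}) follows from the stable manifold theorem. For $j\ge1$ it follows by induction from $\partial_c^j\Phi=G*(\partial_c^j(\Phi^2)-j\partial_c^{j-1}\Phi)$ and the boundedness of $\partial_c^j\Phi$.
\end{proof}

\begin{theorem}[Critical speed]\label{critical}
We have $P'(c)>0$ for all $c\ge c_0$. The function $(M/k_0)'$ has exactly one zero $c_*$ in $(\frac14,\infty)$. Moreover, $0.64<c_*<0.87$ and $(M/k_0)''(c_*)>0$.
\end{theorem}

\begin{proof}
The rescaled function $\gamma^2\Phi(\gamma^{1/2}z;c/\gamma^2)$ solves (\ref{ode}) with $-\partial_z^2$ replaced by $-\gamma\partial_z^2$. Its derivative at $\gamma=1$ is
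\[
y=2\Phi+\tfrac12z\Phi'-2c\dot\Phi,\qquad \cH_0y=\Phi''.
\]
Put $D=(y,\Phi)/P$ and $\alpha=(y,\Phi'')/(cP)$. Pair the formula for $y$ with $\Phi$ and $\Phi''$, and use $(\dot\Phi,\Phi'')=-(\Phi,y)$. This gives
\[
\frac{cP'}{P}=\frac74-D,\qquad D=\frac98\beta+\frac\alpha2 .
\]
Since $M=P/c$, we find for $c>\frac14$ that
\begin{equation}\label{Gamma}
\Gamma(c):=c\,\frac{d}{dc}\log\frac M{k_0}=\frac12-D-\frac1{4(2r-1)} .
\end{equation}

{\it Bounds on $y$.} Let $N=(A^{-1}\Phi'',\Phi'')/(cP)=c^{-1}\langle k^4/(k^4+k^2+c)\rangle$. For $x>0$, the inequalities $11x^2\ge8x-\frac{16}{11}$ and $24x+5c/x\ge21.9r$ imply
\[
\frac{(11x+5)(x^2+x+c)}{x}=11x^2+16x+11c+5+\frac{5c}x\ge11r^2+21.9r+3.5 .
\]
Taking $x=k^2$ and using $\langle11k^4+5k^2\rangle=c$, we get
\begin{equation}\label{N}
N\le(11r^2+21.9r+3.5)^{-1}.
\end{equation}
Expand $(1-2T)y=A^{-1}\Phi''$ in even eigenfunctions of $T$. The squared $A$-norm of the right side is $cPN$. Its component along $\Phi$ contributes $Q^2/K=cP\beta^2/t$, where $t=t(\beta)$. On this component $1-2T=-1$. On the other components $1-2T\ge1/g$ by Lemma \ref{gap}, with $g=5$ in general and $g=4$ for $c\le1$. Therefore
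\begin{equation}\label{ybounds}
-\frac{\beta^2}t\le\alpha\le gN-(g+1)\frac{\beta^2}t,\qquad
\frac{\|y\|_A^2}{cP}\le g^2N-(g^2-1)\frac{\beta^2}t .
\end{equation}
With $g=5$, $1<t<\frac65$ and $\beta<\frac15$, we obtain
\begin{equation}\label{D}
\beta\le D\le\frac98\beta-\frac52\beta^2+\frac52N\le\frac18+\frac52N .
\end{equation}
In particular $D<\frac74$, so $P'>0$.

{\it Location of the zeros.} If $\frac12<r\le0.8$, then $D\ge\beta\ge\frac3{26}$ by (\ref{apriori}), and $\Gamma\le\frac12-\frac3{26}-\frac5{12}<0$. If $r\ge0.93$, then $N<\frac1{33}$, and $\Gamma>\frac38-\frac5{66}-\frac1{3.44}>0$. It remains to show that $\Gamma'>0$ for $0.8\le r\le0.93$.

{\it Monotonicity.} Along the rescaled family, the quantities $\gamma Q/(cP)$ and $\gamma^2(\cH_0^{-1}\Phi'',\Phi'')/(cP)$ depend only on $c/\gamma^2$. They equal $\beta$ and $\alpha$ at $\gamma=1$, where consequently $c\partial_c=-\frac12\partial_\gamma$. At $\gamma=1$ we have $\partial_\gamma\cH_0=-\partial_z^2-2y$ and
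\[
\partial_\gamma P=2DP,\qquad\partial_\gamma Q=-2(y,\Phi''),\qquad
\partial_\gamma(\cH_0^{-1}\Phi'',\Phi'')=-3\|y'\|^2+2\int y^3dz .
\]
Substitution into $D=\frac98\beta+\frac12\alpha$ gives
\begin{equation}\label{Dprime}
cD'=-\frac9{16}\beta+\frac58\alpha+D^2+\frac{3\|y'\|^2-2\int y^3dz}{4cP}.
\end{equation}
For $0.8\le r\le0.93$ we have $h<1.766$ and $N<\frac1{28}$. Then (\ref{apriori}), (\ref{D}), and (\ref{ybounds}) with $g=4$ yield
\[
\beta>0.113,\quad \frac{\beta^2}t>0.011,\quad P<7.5\,c^{3/2},\quad 0<D<0.215,\quad\alpha<0.088,\quad\frac{\|y\|_A^2}{cP}<0.41 .
\]
Since $k^4+k^2+c\ge(1+2r)k^2$, we have $\|y'\|^2\le\|y\|_A^2/2.6$. Maximizing the right side of (\ref{nagy}) subject to $c\|y\|^2+\|y'\|^2\le\|y\|_A^2$ gives $(\int|y|^3)^2\le\frac5{36}c^{-5/2}\|y\|_A^6$. Hence
\[
\frac{3\|y'\|^2-2\int y^3dz}{cP}\le\frac{3\cdot0.41}{2.6}+2\Big(\frac{5\cdot7.5}{36}\Big)^{1/2}0.41^{3/2}<1.01 .
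\]
By (\ref{Dprime}), $cD'<-0.063+0.055+0.047+0.253<0.3$. Finally,
\[
c\Gamma'=\frac r{4(2r-1)^2}-cD'>0.31-0.3>0 .
\]
Thus $\Gamma$ has exactly one zero, and $\Gamma'>0$ there.
\end{proof}

\section{Asymptotic construction of two-pulse solutions}

Fix a compact interval $\cI\subset(\frac14,\infty)$ with $c_*$ in its interior. From now on, estimates are uniform in $c\in\cI$ and $n$ is sufficiently large.

The number $\Omega(c)=\int e^{\kappa z}\Phi^2dz$ is nonzero. Otherwise $\Phi=G*\Phi^2$ would be $O(e^{-2\kappa_0z})$ as $z\to+\infty$. This is impossible for a nonzero solution of the linear ODE $(A-\Phi)f=0$, by Levinson's theorem \cite[Chapter 3, Section 8]{CL}. Define smooth functions $\rho>0$ and $\theta$ of $c$ by $\Omega^2=4\kappa_0k_0\rho e^{i\theta}$, and put
\begin{equation}\label{ell}
\ell_n(c)=\frac{\pi n+\theta(c)}{k_0(c)},\qquad\epsilon=e^{-\kappa_0\ell_n}.
\end{equation}
Thus $\ell_n$ is comparable to $n$, and $\epsilon$ is exponentially small in $n$.

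We use the spaces $\cY$ and $\cX$ of continuous functions with the norms
\[
\|f\|_{\cY}=\sup_ze^{3|z|/n}|f(z)|,\qquad\|f\|_{\cX}=\sup_ze^{-|z|/n}|f(z)| .
\]
The spaces $\cY^k$ and $\cX^k$ include $k$ derivatives. The weights are bounded above and below for $|z|\le\ell_n$, uniformly in $n$. Convolution with $G$ maps $\cY\to\cY^4$ and $\cX\to\cX^4$ with uniformly bounded norms.

We write $X=\cO(\epsilon^a)$ if $X$ {\em and each of its derivatives with respect to the parameters} is bounded by $Cn^m\epsilon^a$ in the indicated norm. The constants $C$ and $m$ may depend on the order of the derivative. The parameters are $c$ and, where they occur, $s$ and $\zeta$ below. Sums and products of such estimates are handled in the usual way. Two further operations preserve them. First, if an operator is $\cO(1)$ and its inverse is bounded by a power of $n$, then the inverse is $\cO(1)$. Second, suppose that $X=X_0+F(X)$ is solved by contraction, where $X_0=\cO(\epsilon^a)$, $F(0)=0$, and the derivatives of $F$ are $\cO(1)$. Then $X=\cO(\epsilon^a)$. Both facts follow by differentiating the defining equation and using induction, since the highest derivative always solves the same invertible linear problem.

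For $L=2s$ with $|L-\ell_n|\le1$, put
\[
\Phi_\pm=\Phi(z\mp s),\qquad\dot\Phi_\pm=\dot\Phi(z\mp s),\qquad U=\Phi_++\Phi_-,\qquad Z=\Phi_+'-\Phi_-'=-\partial_sU .
\]
By (\ref{decay}), the product of any derivative of $\Phi_+$ with any derivative of $\Phi_-$ is $\cO(\epsilon)$ in $\cY$. Also $W=G*\Phi^2*\Phi^2$, and $\Phi^2*\Phi^2$ decays like $|z|e^{-2\kappa_0|z|}$. Formula (\ref{green}) therefore gives
\begin{equation}\label{Wprime}
W'(L)=-\rho\,e^{-\kappa_0L}\sin(k_0L-\theta)+\cO(\epsilon^2).
\end{equation}
The minima of $W$ lie near $\ell_n$ with $n$ odd, and the maxima near $\ell_n$ with $n$ even.

The next theorem is the standard Lyapunov--Schmidt construction, as in \cite{S} and \cite[Theorem 2.3]{CP}. We include the proof because we need the weights and the derivatives in $c$.

\begin{theorem}[Two-pulse solutions]\label{two}
There is a smooth family of even solutions $\phi=\phi_n$ of (\ref{ode}), $c\in\cI$, with the following properties.
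\begin{itemize}
\item[(i)] $\phi=\Phi_++\Phi_-+\cO(\epsilon)$ in every $\cY^k$, where $L=L(c)=\ell_n+\cO(\epsilon)$.
\item[(ii)] In a fixed neighborhood of zero, $\cH$ has only two simple eigenvalues $0$ and $\mu$. Their eigenfunctions are $\phi'$ and an even function $\psi$, normalized by $\|\psi\|^2=2Q$, with
\begin{equation}\label{mu}
\psi=Z+\cO(\epsilon)\ \mbox{ in }\cY^k,\qquad\mu=-\frac{2W''(L)}Q+\cO(\epsilon^2)=(-1)^n\frac{2\rho k_0}{Q}\,\epsilon+\cO(\epsilon^2).
\end{equation}
The number of negative eigenvalues of $\cH$ is $2$ for even $n$ and $3$ for odd $n$.
\item[(iii)] $(\phi,\partial_c\phi)=P'+\cO(\epsilon)$ and $(\phi,\psi)=\mu QL'+\cO(\epsilon^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\cH_U=A-2U$, and let $e$ be the eigenfunction for the negative eigenvalue of $\cH_0$. The form of $\cH_0$ is coercive in $H^2$ on $\{e,\Phi'\}^\perp$. Take a partition $\chi_+^2+\chi_-^2=1$ that varies on the scale $s$, with $\chi_\pm=1$ for $\pm z\ge s/2$. Then
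\[
(\cH_Uf,f)=\sum_\pm\big((A-2\Phi_\pm)\chi_\pm f,\chi_\pm f\big)+o(1)\|f\|_{H^2}^2 .
\]
So $\cH_U$ is uniformly coercive on the orthogonal complement of $e(z\mp s)$ and $\Phi_\pm'$. These four functions are approximate eigenfunctions. Hence, below a fixed positive number, $\cH_U$ has exactly four eigenvalues. Two are close to the negative eigenvalue of $\cH_0$. The other two are close to zero, with eigenfunctions close to $Z$ and $U'$.

It follows that the map
\begin{equation}\label{border}
(\varphi,\tau)\mapsto\big(\cH_U\varphi-\tau Z,\ (\varphi,Z)\big)
\end{equation}
has a uniformly bounded inverse from $L^2\times\R$ to $H^4\times\R$ on even functions. If $\cH_U\varphi-\tau Z=f$, then $\varphi=G*(2U\varphi+\tau Z+f)$. Thus the inverse is also $\cO(1)$ from $\cY\times\R$ to $\cY^4\times\R$.

(i) The equation $A(U+\varphi)-(U+\varphi)^2=\tau Z$ is equivalent to
\[
\cH_U\varphi-\tau Z=2\Phi_+\Phi_-+\varphi^2 .
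\]
By contraction, it has a small even solution with $(\varphi,Z)=0$ and $(\varphi,\tau)=\cO(\epsilon)$. The equation gives the same bound for higher $z$-derivatives. We have $\cH_UZ=\cO(\epsilon)$, $\|Z\|^2=2Q+\cO(\epsilon)$ and $(Z,\Phi_+\Phi_-)=-W'(L)$. Pairing with $Z$ therefore yields
\[
\tau=W'(L)/Q+\cO(\epsilon^2).
\]
By (\ref{Wprime}), the equation $\tau=0$ has a simple root $L=\ell_n+\cO(\epsilon)$.

(ii) Since $\cH=\cH_U+\cO(\epsilon)$, the spectral picture above persists, and the small odd eigenfunction is $\phi'$. For the even one, write $\psi=Z+\psi_1$ with $(\psi_1,Z)=0$. The eigenvalue equation becomes
\[
\cH_U\psi_1-\mu Z=-\cH Z+(2\varphi+\mu)\psi_1 .
\]
Inverting (\ref{border}) gives $(\psi_1,\mu)=\cO(\epsilon)$, after which we normalize $\psi$. Differentiating the equation in (i) with respect to $s$ at the root gives $\cH(-Z+\partial_s\varphi)=(\partial_s\tau)Z$. Pairing with $\psi$ shows that $\mu=-\partial_s\tau+\cO(\epsilon^2)$, which is (\ref{mu}).

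(iii) By (i), $\partial_c\phi=\dot\Phi_++\dot\Phi_--\frac12L'Z+\cO(\epsilon)$. By parity, $(\Phi,\Phi')=(\dot\Phi,\Phi')=0$. This gives the first formula and $(\partial_c\phi,\psi)=-QL'+\cO(\epsilon)$. The second formula now follows from $\cH\partial_c\phi=-\phi$.
\end{proof}

Let $\Pi_0$ be the orthogonal projection onto ${\rm span}\{\phi',\psi\}$. Put $\Pi=1-\Pi_0$ and $R=(\cH+\Pi_0)^{-1}\Pi$.

\begin{lemma}\label{R}
The operator $R$ is uniformly bounded on $L^2$ and commutes with reflection and complex conjugation. It defines $\cO(1)$ operators $\cY\to\cY^4$ and $\cX\to\cX^4$. For $w\in\cX$ and $f\in\cY$ we have $\cH Rw=\Pi w$, $\Pi_0Rw=0$ and $(f,Rw)=(Rf,w)$. Moreover,
\begin{equation}\label{RPhi}
R\Phi_\pm=-\dot\Phi_\pm+\cO(\epsilon)\quad\mbox{in }\cY^4 .
\end{equation}
\end{lemma}

\begin{proof}
The $L^2$ bound follows from Theorem \ref{two}(ii). Multiplication by $\phi$ is $\cO(1)$ from $\cX$ to $\cY$. The identity $Rf=G*(\Pi f+2\phi Rf)$ then gives the bound on $\cY$. The identity $Rw=\Pi(G*w)+2R(\phi\,G*w)$ extends $R$ to $\cX$. Applying $\cH$ to it gives $\cH Rw=\Pi w$, and integration by parts gives the symmetry. Finally, $\cH\dot\Phi_\pm=-\Phi_\pm+\cO(\epsilon)$ and $\Pi_0\dot\Phi_\pm=\cO(\epsilon)$, which imply (\ref{RPhi}).
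\end{proof}

\section{Embedded and unstable eigenvalues of two-pulse solutions}

The operator $\partial_z\cH$, with domain $H^5(\R)$, is a relatively compact perturbation of the skew-adjoint operator $\partial_zA$. Its spectrum off $i\R$ consists of isolated eigenvalues of finite multiplicity. By reflection and conjugation, the spectrum is symmetric about both axes. We first bound the number of unstable eigenvalues.

\begin{lemma}\label{count}
The total algebraic multiplicity of the eigenvalues with $\re\lambda>0$ is at most $1$ for even $n$ and at most $2$ for odd $n$. It is zero if $n$ is odd and there is an eigenvalue of negative Krein signature.
\end{lemma}

\begin{proof}
The operator $\partial_z\cH$ is skew-symmetric for the Hermitian form $[f,g]=(\cH f,\bar g)$. Hence generalized eigenfunctions for $\lambda$ and $\lambda'$ are orthogonal in this form unless $\lambda+\bar\lambda'=0$. In particular, the form vanishes on the span of all unstable generalized eigenfunctions. That span is also orthogonal to the generalized kernel, which contains $\phi'$ and $\partial_c\phi$. The form is non-positive on the span of these two functions, because $\cH\phi'=0$ and $[\partial_c\phi,\partial_c\phi]=-(\phi,\partial_c\phi)<0$.

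By Theorem \ref{two}(ii), a non-positive subspace has dimension at most $3$ for even $n$ and at most $4$ for odd $n$. This proves the first claim. An eigenfunction $v$ of negative Krein signature supplies two more negative directions $v$ and $\bar v$, orthogonal to each other and to all the previous ones. This proves the second claim.
\end{proof}

We look for small eigenvalues in the disc
\begin{equation}\label{lambda0}
\lambda=\zeta\lambda_0,\quad|\zeta-1|\le\tfrac12,\qquad\lambda_0^2=\frac{2Q\mu}{P'}=-\frac{4W''(L)}{P'}+\cO(\epsilon^2).
\end{equation}
We take $\lambda_0>0$ for even $n$, and $\lambda_0=i\omega$ with $\omega>0$ for odd $n$. By (\ref{mu}), $|\lambda_0|$ is comparable to $\epsilon^{1/2}$ and $\lambda^{\pm1}=\cO(\epsilon^{\pm1/2})$. Derivatives in $c$ are taken at fixed $\zeta$.

With $v=w'$, problem (\ref{spec}) follows from the integrated equation $\cH w'=\lambda w$. At infinity this equation reduces to $p(\partial_z)w=\lambda w$, where $p(\xi)=\xi(\xi^4-\xi^2+c)$. The equation $p(\nu)=\lambda$ has one small root $\nu=\lambda/c+\cO(\epsilon^{3/2})$. The map $\lambda\mapsto\nu$ is conformal near zero and preserves the imaginary axis, so $\re\nu$ and $\re\lambda$ have the same sign. Write $p(\xi)-\lambda=(\xi-\nu)q(\xi)$. For $w\in\cX^5$ such that $f:=(p(\partial_z)-\lambda)w\in\cY$, define the radiation amplitudes
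\begin{equation}\label{B}
B_\pm[w]=\frac1{p'(\nu)}\Big((q(\partial_z)w)(0)+\int_0^{\pm\infty}e^{-\nu z}f(z)\,dz\Big).
\end{equation}
They are linear in $(w,f)\in\cX^4\times\cY$, with norm $\cO(1)$.

\begin{lemma}\label{amp}
We have $w=B_\pm[w]e^{\nu z}+O(e^{-3|z|/n})$ as $z\to\pm\infty$, and this relation can be differentiated four times. In particular, $B_\pm[w]=0$ for $w\in\cY^5$. If both amplitudes vanish, then $\|w\|_{\cY^4}\le Cn\|f\|_\cY$.
\end{lemma}

\begin{proof}
The function $Y=q(\partial_z)w$ solves $Y'-\nu Y=f$. Therefore
\[
Y(z)=p'(\nu)B_\pm e^{\nu z}-\int_z^{\pm\infty}e^{\nu(z-x)}f(x)\,dx .
\]
For $\pm z\ge0$ the integral is bounded by $Cne^{-3|z|/n}\|f\|_\cY$. The roots of $q$ are close to $\pm\kappa$ and $\pm\bar\kappa$. So $q(\partial_z)$ is inverted on $\cX$ by convolution with a kernel that decays at a fixed exponential rate. Since $q(\nu)=p'(\nu)$, all the claims follow.
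\end{proof}

Let $Jf=\int_0^zf$. By Lemma \ref{R}, $\lambda JR=\cO(\epsilon^{1/2})$ as an operator $\cX\to\cX^5$. For every $(a_1,a_2,a_3)\in\mathbb C^3$, the equation
\begin{equation}\label{fix}
w=a_1J\psi+a_2\phi+a_3+\lambda JRw
\end{equation}
thus has a unique solution in $\cX^5$, analytic in $\zeta$. This solution satisfies
\begin{equation}\label{wprime}
w'=a_1\psi+a_2\phi'+\lambda Rw,\qquad f=2\phi w'+a_1\mu\psi-\lambda\Pi_0w\in\cY .
\end{equation}
Let $\cW$ be the space of solutions of (\ref{fix}) with $(\phi',w)=0$. For $w\in\cW$,
\begin{equation}\label{res}
\cH w'-\lambda w=-\frac{\Delta[w]}{2Q}\,\psi,\qquad\Delta[w]=\lambda(\psi,w)-2Q\mu a_1 .
\end{equation}

\begin{lemma}\label{expand}
There is a unique $w_1\in\cW$ with $a_1=1$ and $B_++B_-=0$. There is a unique $w_2\in\cW$ with $a_1=0$ and $B_++B_-=2$. Both are analytic in $\zeta$. We have $w_1=\Phi_+-\Phi_-+\cO(\epsilon^{1/2})$ in $\cX^5$, and
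\begin{align}
\Delta[w_1]&=P'(\lambda^2-\lambda_0^2)+\cO(\epsilon^{3/2}),\label{D1}\\
2c\,B_+[w_1]&=\lambda^2\Big(M'L-\frac{2M(M')^2}{P'}\Big)+\lambda_0^2ML'+\cO(\epsilon^{3/2}),\label{B1}\\
\Delta[w_2]&=\cO(\epsilon^{1/2}),\qquad B_\pm[w_2]=1+\cO(\epsilon^{1/2}).\label{D2}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{wprime}), the condition $(\phi',w)=0$ is equivalent to
\[
\mathcal C[w]:=(R\phi,w)+\lambda^{-1}a_1(\phi,\psi)=0 .
\]
Here $R\phi=-\dot\Phi_+-\dot\Phi_-+\cO(\epsilon)$ by (\ref{RPhi}), and $(\phi,\psi)=\frac12\lambda_0^2P'L'+\cO(\epsilon^2)$ by Theorem \ref{two}(iii). Introduce
\[
E(z)=\int_z^\infty(\dot\Phi_+-\dot\Phi_-)\,dx,\qquad V=\Phi_+-\Phi_-+\lambda E .
\]
The function $E$ is even and is $\cO(1)$ in $\cY^5$. It is close to $M'$ between the pulses. Since $(\Phi,\dot\Phi)=\frac12P'$ and $\int\dot\Phi(z)\int_z^\infty\dot\Phi\,dx\,dz=\frac12(M')^2$, we have
\begin{equation}\label{E}
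(Z,E)=P'+\cO(\epsilon),\qquad(\dot\Phi_++\dot\Phi_-,E)=(M')^2+\cO(\epsilon).
\end{equation}

Let $w^{(1)},w^{(2)},w^{(3)}$ solve (\ref{fix}) with coefficients $(1,0,\lambda E(0))$, $(0,1,0)$ and $(0,0,1)$. We have $JZ=\Phi_+-\Phi_-$ and, by (\ref{RPhi}), $JR(\Phi_+-\Phi_-)=E-E(0)+\cO(\epsilon)$. The Neumann series gives, in $\cX^5$,
\[
w^{(1)}=V+\cO(\epsilon),\qquad w^{(2)}=\phi+\cO(\epsilon^{1/2}),\qquad w^{(3)}=1+\cO(\epsilon^{1/2}).
\]
By (\ref{wprime}) and $\Pi_0(\Phi_+-\Phi_-)=\cO(\epsilon)$, the corresponding functions $f$ are, in $\cY$,
\[
2\phi V'+\cO(\epsilon),\qquad2\phi\phi'+\cO(\epsilon^{1/2}),\qquad\cO(\epsilon^{1/2}).
\]
Also $\cH V'-\lambda V=\cO(\epsilon)$ in $\cY$, so that $(p(\partial_z)-\lambda)V=2\phi V'+\cO(\epsilon)$. Similarly, $(p(\partial_z)-\lambda)\phi=2\phi\phi'-\lambda\phi$. The amplitudes of $V$ and $\phi$ vanish. Using (\ref{B}), (\ref{E}) and parity, we obtain
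\[
\begin{array}{lll}
B_\pm[w^{(1)}]=\cO(\epsilon),&\quad&\mathcal C[w^{(1)}]=\dfrac{\lambda_0^2P'L'}{2\lambda}-\lambda(M')^2+\cO(\epsilon),\\[2mm]
B_\pm[w^{(2)}]=\cO(\epsilon^{1/2}),&&\mathcal C[w^{(2)}]=-P'+\cO(\epsilon^{1/2}),\\[2mm]
B_\pm[w^{(3)}]=1+\cO(\epsilon^{1/2}),&&\mathcal C[w^{(3)}]=-2M'+\cO(\epsilon^{1/2}).
\end{array}
\]
Since $P'>0$, the map $(\mathcal C,B_++B_-)$ is invertible on ${\rm span}\{w^{(2)},w^{(3)}\}$. This proves existence, uniqueness and (\ref{D2}). It also gives
\begin{equation}\label{w1}
w_1=V+a_2\phi+\cO(\epsilon),\qquad a_2=\frac{\lambda_0^2L'}{2\lambda}-\frac{\lambda(M')^2}{P'}=\cO(\epsilon^{1/2}).
\end{equation}
Then $(\psi,w_1)=\lambda P'+\cO(\epsilon)$ by (\ref{E}) and parity, which proves (\ref{D1}).

For the amplitude, (\ref{B}) and (\ref{res}) give
\[
2p'(\nu)B_+[w_1]=\int e^{-\nu z}\Big(2\phi w_1'-\frac{\Delta[w_1]}{2Q}\psi\Big)dz .
\]
The term with $\psi$ is $\cO(\epsilon^{3/2})$, because $\Delta[w_1]=\cO(\epsilon)$ and $\int Z\,dz=0$. In the other term we expand the exponential and use the exact relation $(\phi,w_1')=0$:
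\[
2p'(\nu)B_+[w_1]=-2\nu(z\phi,w_1')+\nu^2(z^2\phi,w_1')+\cO(\epsilon^{3/2}).
\]
By (\ref{w1}), $w_1'=Z-\lambda(\dot\Phi_+-\dot\Phi_-)+a_2\phi'+\cO(\epsilon)$. Up to errors $\cO(\epsilon)$,
\[
(z\phi,Z)=0,\quad(z\phi,\dot\Phi_+-\dot\Phi_-)=\tfrac12LP',\quad(z\phi,\phi')=-P,\quad(z^2\phi,Z)=-LP .
\]
Consequently,
\[
2cB_+[w_1]=\frac{2\lambda a_2P}c+\lambda^2L\Big(\frac{P'}c-\frac P{c^2}\Big)+\cO(\epsilon^{3/2}).
\]
With $P=cM$ and (\ref{w1}), this is (\ref{B1}).
\end{proof}

We remove the wave ahead of the pulses by setting
\[
w_{\rm out}=w_1-\frac{B_+[w_1]}{B_+[w_2]}\,w_2,\qquad d(\lambda)=\Delta[w_{\rm out}].
\]
By Lemma \ref{expand}, $d$ is analytic in the disc (\ref{lambda0}), and
\begin{equation}\label{out}
B_+[w_{\rm out}]=0,\qquad B_-[w_{\rm out}]=-\frac{2B_+[w_1]}{B_+[w_2]},\qquad d(\lambda)=P'(\lambda^2-\lambda_0^2)+\cO(\epsilon^{3/2}).
\end{equation}
The two statements in the next lemma contain no error terms. This is what allows us to prove exact vanishing of the radiation.

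\begin{lemma}\label{flux}
Let $n$ be odd and let $\lambda\in i\R$, so that $\nu=ik$ with $k>0$. Then $B_+[w_1]$ is real, and
\begin{equation}\label{fgr}
\im d(\lambda)=-\tfrac12\,k\,(c+3k^2+5k^4)\,|B_-[w_{\rm out}]|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $w^\sharp(z)=-\overline{w(-z)}$. The operator $J$ anticommutes with reflection, and $\bar\lambda=-\lambda$. So if $w$ solves (\ref{fix}), then $w^\sharp$ solves it with coefficients $(\bar a_1,-\bar a_2,-\bar a_3)$. The condition $(\phi',w)=0$ is preserved, and $B_\pm[w^\sharp]=-\overline{B_\mp[w]}$ by Lemma \ref{amp}. Uniqueness gives $w_1^\sharp=w_1$. Hence $B_+[w_1]=-\overline{B_-[w_1]}=\overline{B_+[w_1]}$.

Now let $w=w_{\rm out}$ and $v=w'$. Multiply (\ref{res}) by $\bar v$ and take the imaginary part:
\[
\frac d{dz}\Big(\im(v'''\bar v-v''\bar v'-v'\bar v)-\frac{\im\lambda}2|w|^2\Big)=-\frac1{2Q}\im\big(d(\lambda)\psi\bar v\big).
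\]
By (\ref{wprime}), $(\psi,\bar v)=2Q$, so the right side integrates to $-\im d(\lambda)$. We have $\im\lambda=k(c+k^2+k^4)$. By Lemma \ref{amp}, the expression in parentheses on the left tends to $-\frac12k(c+3k^2+5k^4)|B_\pm|^2$ as $z\to\pm\infty$. Since $B_+=0$, integration gives (\ref{fgr}).
\end{proof}

\begin{theorem}[Stability of two-pulse solutions]\label{main}
Let $\cI\subset(\frac14,\infty)$ be a compact interval with $c_*$ in its interior. There is $n_0$ such that the following holds for $n\ge n_0$ and $c\in\cI$.
\begin{itemize}
\item[(i)] If $n$ is even, then $\partial_z\cH$ has exactly one eigenvalue with $\re\lambda>0$. It is real and equals $\lambda_0(1+o(1))$.
\item[(ii)] If $n$ is odd, there is a smooth real function
\begin{equation}\label{Lambda}
\Lambda_n(c)=(M\ell_n)'-\frac{2M(M')^2}{P'}+\cO(\epsilon^{1/2})
\end{equation}
such that $\phi_n$ is spectrally stable if and only if $\Lambda_n(c)=0$. This function has exactly one zero $c_n$ in $\cI$, and $c_n=c_*+O(1/n)$.
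\item[(iii)] If $n$ is odd and $c=c_n$, then $\partial_z\cH$ has a pair of embedded eigenvalues $\pm i\omega(1+o(1))$ of negative Krein signature, with exponentially decaying eigenfunctions.
\item[(iv)] If $n$ is odd and $c\ne c_n$, then the spectrum in $\re\lambda>0$ consists of two simple eigenvalues $\lambda$ and $\bar\lambda$, with
\begin{equation}\label{rate}
\im\lambda=\omega\,(1+o(1)),\qquad\re\lambda=\frac{\omega^4\Lambda_n(c)^2}{4c^2P'(c)}\,(1+o(1)).
\end{equation}
Moreover, $C^{-1}n^2\omega^4(c-c_n)^2\le\re\lambda\le Cn^2\omega^4(c-c_n)^2$.
\end{itemize}
The constant $C$ is independent of $n$ and $c$, and the terms $o(1)$ tend to zero as $n\to\infty$, uniformly in $c\in\cI$.
\end{theorem}

\begin{proof}
By (\ref{out}),
\begin{equation}\label{dscaled}
\frac{d(\zeta\lambda_0)}{P'\lambda_0^2}=\zeta^2-1+\cO(\epsilon^{1/2}).
\end{equation}
So $d$ has exactly one zero $\lambda_1=\lambda_0(1+o(1))$ in the disc. At this zero, $v=w_{\rm out}'$ solves (\ref{spec}), and $v\ne0$ because $(\psi,v)=2Q$. If $\re\lambda_1>0$, then $\re\nu>0$. In that case Lemma \ref{amp} and $B_+=0$ show that $v$ decays exponentially at both ends, so $\lambda_1$ is an eigenvalue.

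For even $n$ we have $\lambda_0>0$, so $\re\lambda_1>0$. Lemma \ref{count} and conjugation symmetry give (i).

Let $n$ be odd. Then $\lambda_0^2=-\omega^2$ is real. For real $\zeta$, the real part of (\ref{dscaled}) has a unique zero $\zeta_*(c)=1+\cO(\epsilon^{1/2})$, which is smooth in $c$. Put $\lambda_*=i\omega\zeta_*$ and define
\[
\Lambda_n(c)=\frac{2c}{\lambda_0^2}\,B_+[w_1]\Big|_{\lambda=\lambda_*}.
\]
This function is real by Lemma \ref{flux}, and (\ref{B1}) gives (\ref{Lambda}). By (\ref{ell}),
\[
\frac{\Lambda_n}{\pi n}=\Big(\frac M{k_0}\Big)'+O(1/n)\quad\mbox{in }C^1(\cI).
\]
Theorem \ref{critical} now shows that $\Lambda_n$ has exactly one zero $c_n=c_*+O(1/n)$, and that $|\Lambda_n(c)|$ is comparable to $n|c-c_n|$ on $\cI$.

At $\lambda_*$ we have $\re d=0$. By (\ref{out}), $|B_-[w_{\rm out}]|=c^{-1}\omega^2|\Lambda_n|(1+o(1))$ there. Since $ck=\omega(1+o(1))$, identity (\ref{fgr}) gives
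\[
d(\lambda_*)=-\frac{i\omega^5\Lambda_n^2}{2c^2}(1+o(1)).
\]
On the segment joining $\lambda_*$ to $\lambda_1$ we have $d'(\lambda)=2i\omega P'(1+o(1))$. Therefore
\begin{equation}\label{shift}
\lambda_1-\lambda_*=\frac{\omega^4\Lambda_n^2}{4c^2P'}\,(1+o(1)).
\end{equation}
All errors in these formulas are relative, so (\ref{shift}) remains valid arbitrarily close to $c_n$. If $c\ne c_n$, then $\re\lambda_1>0$, and $\lambda_1,\bar\lambda_1$ are eigenvalues. They exhaust the count of Lemma \ref{count}. This proves (iv).

Finally, let $c=c_n$. Then $\lambda_1=\lambda_*\in i\R$, $w_{\rm out}=w_1$, and both amplitudes vanish. By Lemma \ref{amp}, $w=w_1$ decays exponentially, and its norm in $\cY$ is bounded by a power of $n$. So $v=w'$ is an eigenfunction. To find its signature, combine Lemma \ref{expand} with $\|f\|^2\le Cn\|f\|_\cX\|f\|_\cY$. This shows that $\|w-(\Phi_+-\Phi_-)\|=o(1)$. By (\ref{RPhi}), it follows that $(w,R\bar w)=-P'+o(1)$. From (\ref{wprime}) and $\cH v=\mu\psi+\lambda_*\Pi w$ we obtain
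\[
(\cH v,\bar v)=2Q\mu+|\lambda_*|^2(w,R\bar w)=-2P'\omega^2(1+o(1))<0 .
\]
This proves (iii). By Lemma \ref{count} there are no unstable eigenvalues at $c=c_n$, which completes the proof of (ii).
\end{proof}

\begin{remark}{\rm
The leading part of $\Lambda_n$ is $(ML)'=M'L+ML'$. The first term can be interpreted as the mass of the shelf that the front pulse leaves between the two pulses when its speed changes. Such shelves are well known in soliton perturbation theory \cite{KN}. The second term comes from the dependence of the equilibrium distance on the speed. The two terms have opposite signs and cancel near $c_*$. Formula (\ref{Lambda}) determines $c_n$ from the one-pulse solution alone, up to an exponentially small error.}
\end{remark}

\begin{remark}{\rm
Theorem 4.8 and Corollary 4.9 in the arXiv version of \cite{CP} assert that embedded eigenvalues of negative Krein signature persist under parameter continuation, and that all the solutions in part (ii) are stable. Parts (iii) and (iv) give a counterexample, with $c$ as the parameter. The argument in \cite{CP} relies on continuity of $(w,\bar v)$. This quantity is nonzero at $c_n$, but it vanishes for every $c\ne c_n$, since $\lambda(w,\bar v)=(\cH v,\bar v)=0$ for an unstable eigenfunction. The discontinuity comes from the tail $B_-e^{\nu z}$. By (\ref{shift}), its length is proportional to $|B_-|^{-2}$, so its contribution does not vanish as $B_-\to0$.}
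\end{remark}

\section{Dynamics near the stable two-pulse solutions}

At the speed $c_n$, all negative directions of $\cH$ are accounted for by exponentially localized functions. This gives control of the time evolution. Equation (\ref{kdv}) is globally well posed in $L^2(\R)$ \cite{CDT}. We consider its solutions in $C(\R;H^2)$ that conserve $\|u\|^2$ and $\mathcal S(u)=\frac12(Au,u)-\frac13\int u^3dx$.

\begin{theorem}\label{dyn}
Let $n\ge n_0$ be odd, $c=c_n$ and $\phi=\phi_n$. There are constants $C,\delta_0>0$, depending on $n$, with the following properties.
\begin{itemize}
\item[(i)] Every real $H^2$ solution of $\eta_t=\partial_z\cH\eta$ satisfies
\[
\sup_{t\in\R}\ \inf_{a\in\R}\|\eta(t)-a\phi'\|_{H^2}\le C\|\eta(0)\|_{H^2}.
\]
\item[(ii)] If $0<\delta<\delta_0$ and $\|u(0)-\phi\|_{H^2}\le\delta$, then
\[
\inf_{a\in\R}\|u(t)-\phi(\cdot-a)\|_{H^2}\le C\delta\qquad\mbox{for }|t|\le\frac1{C\delta}.
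\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $v=w'$ be the eigenfunction of Theorem \ref{main}(iii), so that $\cH v=\lambda_*w$ and $(\phi',w)=0$. The form of $\cH$ is negative definite on the three-dimensional real span of $\re v$, $\im v$ and $\partial_c\phi$. The $\cH$-orthogonal complement of this span is given by $(\eta,w)=(\eta,\phi)=0$. Since $\cH$ has three negative eigenvalues, its form is non-negative on the complement and vanishes there only on multiples of $\phi'$. The operator $\cH$ is a compact perturbation of the coercive form $\|\cdot\|_A^2$. Hence, for real $\eta\perp\phi'$,
\begin{equation}\label{coer}
C_1^{-1}\|\eta\|_{H^2}^2\le(\cH\eta,\eta)+C_1\big(|(\eta,w)|^2+(\eta,\phi)^2\big).
\end{equation}
Each of the three terms on the right is conserved by the linear flow. Each is also unchanged when a multiple of $\phi'$ is added to $\eta$. This proves (i).

As long as $u$ stays near the orbit of $\phi$, the implicit function theorem gives a decomposition $u=\phi(z)+\eta(z,t)$, with $z=x-ct-\xi(t)$ and $\eta\perp\phi'$. Then
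\[
\eta_t=\partial_z(\cH\eta-\eta^2)+\xi_t\,(\phi'+\eta_z).
\]
Pairing with $\phi'$ gives $|\xi_t|\le C\|\eta\|$. Pairing with $w$ gives
\[
\frac d{dt}(\eta,w)=-\lambda_*(\eta,w)+(\eta^2,v)-\xi_t\,(\eta,v).
\]
Since $\lambda_*$ is imaginary, $|(\eta,w)|\le C\delta+C|\int_0^t\|\eta\|^2dt'|$. The conservation laws give
\[
(\cH\eta,\eta)\le C\delta^2+C\|\eta\|_{H^2}^3,\qquad|(\eta,\phi)|\le C\delta+\|\eta\|^2 .
\]
Insert these bounds into (\ref{coer}). As long as $\eta$ is small, we obtain
\[
\|\eta(t)\|_{H^2}\le C_2\delta+C_2\Big|\int_0^t\|\eta\|_{H^2}^2\,dt'\Big| .
\]
By continuity, $\|\eta(t)\|_{H^2}\le2C_2\delta$ for $|t|\le(8C_2^2\delta)^{-1}$. This proves (ii).
\end{proof}

In summary, the sign of $W''$ alone does not decide the stability of two-pulse solutions. Each family at a distant minimum of $W$ has exactly one spectrally stable speed in $\cI$, and these speeds converge to $c_*$. At other speeds the growth rate is much smaller than the oscillation frequency, so the instability becomes visible only after many periods. This is consistent with the apparently stable oscillations computed in \cite{CP,PS}. The proof gives no explicit value of $n_0$, so it does not cover the closest two-pulse solutions. We also do not decide whether the waves at $c=c_n$ are orbitally stable for all times.

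\end{document}
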